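# Level-zero van der Kallen modules in all affine types, for all basements, over $\mathbb Z[\mathsf v^{\pm1}]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naito and Sagaki realized the nonsymmetric Macdonald polynomials at $t=\infty$ through quotients of level-zero Demazure modules, in untwisted type and for a generic quantum parameter. We extend their formula to every affine type and to every permuted-basement Macdonald polynomial, and we determine the modules over $\mathbb Z[\mathsf v^{\pm1}]$. They are free over explicit polynomial endomorphism rings. They are the standard modules for a family of Peter–Weyl filtrations of the negative half of the quantum affine algebra, indexed by the finite Weyl group and compatible with the canonical basis. Ext-orthogonality and BGG reciprocity follow in every characteristic and at every root of unity.

## 1. Introduction

### 1.1. Previous results

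Let $\lambda=\sum m_i\varpi_i$ be a level-zero dominant weight of an untwisted affine Lie algebra. Naito and Sagaki [NS], building on [NS16, NNS], proved for a generic quantum parameter that
$$
\operatorname{gch}\Big(V_w^-(\lambda)\Big/\sum_{z>w}V_z^-(\lambda)\Big)=E_{w\lambda}(q,\infty)\prod_i\prod_{r=1}^{m_i-\epsilon_i}(1-q^{-r})^{-1}. \tag{1}
$$
Here $w,z$ are minimal coset representatives in the finite Weyl group. The number $\epsilon_i$ is $0$ if $i$ is a right descent of the maximal representative of the coset of $w$, and is $1$ otherwise.

The strongest related results that I know are the following.

* For untwisted Iwahori Lie algebras in characteristic zero, Feigin–Makedonskyi–Orr [FMO] and Feigin–Kato–Makedonskyi [FKM] constructed modules by generators and relations. Their characters are alcove-walk sums as in [OS], and include $E_\mu(q,\infty)$.
* In the same setting, Feigin–Khoroshkin–Makedonskyi–Orr [FKMO] proved that the category of graded modules is stratified for the Cherednik order. They deduced a Peter–Weyl theorem, an affine analogue of van der Kallen's theorem [vdK].
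* For twisted Lie algebras in characteristic zero, Cherednik–Kato [CK] and Chihara [Ch] realized $E_\mu(q,\infty)$ by level-one Demazure slices.
* For twisted quantum affine algebras, Adachi–Koike [AK] gave a path model for level-zero extremal weight modules. They state the expression of Demazure characters through Macdonald polynomials as an expectation.

### 1.2. Notation

Let $\mathfrak g$ be any affine Kac–Moody algebra. Its nodes $I=\{0\}\sqcup I_0$ are numbered as in [BN], so $\alpha_0$ has coefficient $1$ in $\delta$. The level-zero weight lattice is $P\oplus\mathbb Z\delta$, where $P=\bigoplus_{i\in I_0}\mathbb Z\varpi_i$. A bar denotes projection to $P$. Put $\rho=\sum\varpi_i$, $Q_+=\sum_{i\in I}\mathbb N\alpha_i$, and $d_i=\max(1,(\alpha_i,\alpha_i)/2)$ in the normalization of [BN]. In untwisted type $d_i=1$.

Every element of the affine Weyl group $W$ is uniquely $x=\bar x\tau^\xi$, with $\bar x$ in the finite Weyl group $W_0$ and $\xi\in\mathbb Z^{I_0}$. Here $\tau_i$ is the shortest translation in the direction of $\alpha_i$. It satisfies $\tau_i\varpi_j=\varpi_j-\delta_{ij}d_i\delta$.

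Let $\mathcal A=\mathbb Z[\mathsf v^{\pm1}]$, where $\mathsf v$ is the parameter $q_s$ of [BN]. All quantum groups and modules below are divided-power $\mathcal A$-forms. Let $\dot U$ be the modified quantum affine algebra with idempotents $1_\mu$, $\mu\in P$, and put
$$A=\bigoplus_{\mu\in P}U^-1_\mu\subset\dot U .$$
These algebras are graded by $\deg E_i=\delta_{i0}=-\deg F_i$. In a graded left module, an element of $1_\nu M$ of degree $n$ has *weight* $\nu+n\delta$. In a graded right module, an element of $M1_\nu$ of degree $n$ has *weight* $\nu-n\delta$. In both cases $\operatorname{gch}$ records the ranks of the weight spaces, using exponentials $X^\nu$ and $q=X^\delta$.

For dominant $\lambda\in P$, let $V(\lambda)$ be the extremal weight module, with extremal vectors $v_x$ ($x\in W$). Put $V_x^\pm(\lambda)=U^\pm v_x$.

Let $E_\mu(q,t)$ be the nonsymmetric Macdonald polynomial for the system of real roots of $\mathfrak g$, with all parameters equal to $t$. In type $A_{2n}^{(2)}$ it is a specialization of the nonsymmetric Koornwinder polynomial. Put
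$$T_i=ts_i+(t-1)(1-X^{\alpha_i})^{-1}(1-s_i)\qquad(i\in I_0).$$
For $u\in W_0$, the *permuted-basement polynomial* $E_\mu^u(q,t)$ is the multiple of $T_uE_{u^{-1}\mu}$ in which $X^\mu$ has coefficient $1$.

### 1.3. Results

Fix $u\in W_0$. Given $\mu\in P$, write $\mu=w\lambda$, where $\lambda=\sum m_i\varpi_i$ is dominant and $w\in W_0$ is chosen with $u^{-1}w$ of maximal length. Put
$$I_\mu=\{i\in I_0: u^{-1}w\alpha_i<0\},\qquad n_i=\begin{cases}m_i&i\in I_\mu,\\ m_i-1&i\notin I_\mu.\end{cases}$$
The set $I_\mu$ contains every $i$ with $m_i=0$. Let $\Phi_\mu$ be the set of positive real roots $\beta$ with $(\beta,\mu)>0$ and $u^{-1}\bar\beta>0$. Define
$$
K_\mu=K_\mu^u=V_w^-(\lambda)\Big/\sum_{\beta\in\Phi_\mu}V^-_{s_\beta w}(\lambda),\qquad
R_\mu=\mathcal A[\sigma_{i,r}: i\in I_0,\ 1\le r\le n_i],
$$
with $\deg\sigma_{i,r}=-d_ir$.

Choose a real linear functional $f$, injective on $P$, with $f(u\alpha_i)<0$ for all $i\in I_0$. List the dominant weights as $\lambda_1,\lambda_2,\dots$ in order of nondecreasing norm. Order $P$ totally: for $\nu\in W_0\lambda_j$ and $\mu\in W_0\lambda_k$, put $\nu\prec\mu$ if $j<k$, or if $j=k$ and $f(\nu)<f(\mu)$. Set
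$$J_\mu=\sum_{\nu\succeq\mu}A1_\nu A,\qquad J_{>\mu}=\sum_{\nu\succ\mu}A1_\nu A,\qquad D_\mu=1_\mu A/1_\mu J_{>\mu}.$$

**Theorem A.** *For every affine type, every $u\in W_0$ and every $\mu\in P$:*

1. *$K_\mu\cong A1_\mu/J_{>\mu}1_\mu$.*
2. *$\operatorname{End}_A(K_\mu)\cong 1_\mu(A/J_{>\mu})1_\mu\cong R_\mu$. The module $K_\mu$ is $R_\mu$-free of finite rank, with a basis of images of global basis vectors.*
3. *The quotient $\bar K_\mu=K_\mu/(\sigma_{i,r})K_\mu$ has graded character $E^u_\mu(q,\infty)$. Hence*
$$\operatorname{gch}K^u_\mu=E_\mu^u(q,\infty)\prod_{i\in I_0}\prod_{r=1}^{n_i}(1-q^{-d_ir})^{-1}.$$

**Theorem B.** *Each ideal $J_\mu$ is spanned over $\mathcal A$ by canonical basis elements. The module $D_\mu$ is $R_\mu$-free of finite rank, and multiplication is an isomorphism of bimodules*
$$K_\mu\otimes_{R_\mu}D_\mu\xrightarrow{\ \sim\ }J_\mu/J_{>\mu}.$$
*The quotient $\bar D_\mu=D_\mu/(\sigma_{i,r})D_\mu$ has graded character $E_\mu^u(q,0)$.*

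**Theorem C.** *Theorems A and B remain true after base change to any nonzero commutative $\mathcal A$-algebra $\Bbbk$. Over $\Bbbk$, put $\nabla_\nu=\operatorname{Hom}_\Bbbk(\bar D_\nu,\Bbbk)$. Then, summing over all grading shifts,*
$$\operatorname{Ext}^n_A(K_\mu,\nabla_\nu)=\begin{cases}\Bbbk& n=0,\ \mu=\nu,\\0&\text{otherwise.}\end{cases}$$
*The projective module $A1_\nu$ has a descending filtration by shifts of the $K_\mu$, finite in each weight space. The graded multiplicity of $K_\mu$ is the coefficient of $X^\nu$ in $E^u_\mu(q^{-1},0)$.*

### 1.4. What is new

Formula (1) is the untwisted case $u=e$ of Theorem A(3). Indeed, in that case $\Phi_\mu$ consists of the roots $\alpha+n\delta$ with $\alpha$ a positive finite root, $n\ge0$ and $(\alpha,\mu)>0$. We have $s_{\alpha+n\delta}w=s_\alpha w\tau^\xi$ with $\xi\geq0$, so the terms with $n=0$ suffice. The cosets of these $s_\alpha w$ lie above that of $w$ and include all its covers.

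At the other extreme, $u=ww_0$ gives $\Phi_{w\lambda}=\emptyset$. So Theorem A expresses the character of every level-zero Demazure module as a Macdonald polynomial times an explicit product. In twisted types this gives the character formula anticipated in [AK].

The untwisted case $\mathsf v=1$, $\Bbbk=\mathbb C$, $u\in\{e,w_0\}$ of Theorems B and C corresponds to [FKMO]. To my knowledge, the following are new:

* the character formula for these level-zero quotients in twisted types, and for general $u$;
* their presentation and freeness over $\mathcal A$;
* Theorems B and C in the quantum case and in positive characteristic;
* Theorems B and C for $u\ne e,w_0$, even for Lie algebras over $\mathbb C$.

The proof does not use (1) or path models. We intersect the Beck–Nakajima cell filtration of $\dot U$ with $A$ and refine it. The main step is a local-to-global principle for intervals in the semi-infinite order (Proposition 4.1).

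## 2. Results used

Fix a dominant $\lambda=\sum m_i\varpi_i$ and write $V=V(\lambda)$. Let $B$ be its crystal and $G(b)$ its global basis. Write $v_x=G(b_x)$, and let $B_0$ be the component containing the $b_x$.

**(F1) Canonical bases** ([K94]; see [K05, §2]). The canonical basis of $\dot U$ is indexed by $\dot B=\bigsqcup_\mu B(\infty)\otimes t_\mu\otimes B(-\infty)$. The subalgebra $A$ is spanned by the part indexed by
$$\mathbb B=\bigsqcup_\mu B(\infty)\otimes t_\mu\otimes u_{-\infty}.$$
Let $\sharp$ be the anti-involution exchanging $E_i,F_i$ and fixing $1_\mu$. Conjugation by $\sharp$ gives a second, commuting crystal structure on $\dot B$. In Kashiwara's star notation, $\tilde e_i^\sharp=\tilde f_i^*$.

The map $\dot U1_{\bar x\lambda}\to V$, $g\mapsto gv_x$, is compatible with the bases. It gives a crystal embedding $j_x:B\to\dot B$, and $j_x=S_x^\sharp j_e$, where $S_x^\sharp$ is the Weyl group action for the second structure. The module $V_x^\pm$ is spanned by $G(B_x^\pm)$ for a subset $B_x^\pm\subset B$, and $B_x^-=j_x^{-1}(\mathbb B)$.

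**(F2) The structure of $V$** ([BN, §§4–5], especially Theorem 4.16). Put
$$R=\bigotimes_i\mathcal A[z_{i,1}^{\pm1},\dots,z_{i,m_i}^{\pm1}]^{S_{m_i}},\qquad\deg z_{i,k}=-d_i.$$
Our variables are inverse to those of [BN]. Let $R^+$ be the polynomial subring, $\dagger$ the involution inverting the variables, and $\mathrm{Irr}$ the basis of products of Laurent Schur polynomials. Put $z_i=\prod_kz_{i,k}$ and $L=\{z^\xi:\xi\in\mathbb Z^{I_0}\}$. The ring $R$ acts on $V$ by $\dot U$-endomorphisms, with these properties.

* For $\chi\in\mathrm{Irr}$ and $b\in B_0$, we have $\chi G(b)=G(\chi b)$ for an element $\chi b\in B$. The map $b\mapsto\chi b$ commutes with the crystal operators.
* $L$ preserves $B_0$ and has finitely many orbits on it. For any set $Y$ of orbit representatives, $\mathrm{Irr}\times Y\to B$ is bijective.
* $v_{x\tau^\xi}=z^\xi v_x$ and $1_{\bar x\lambda}V=Rv_x$.
* $V_e^-\cap Rv_e=R^+v_e$ and $V_e^+\cap Rv_e=(R^+)^\dagger v_e$.

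In the last item, the inclusions $\supset$ come from the action of the imaginary Schur elements of $U^\mp$. The inclusions $\subset$ follow by comparing weights in each factor of the embedding $V\hookrightarrow\bigotimes V(\varpi_i)^{\otimes m_i}$.

**(F3) The crystal Peter–Weyl theorem** ([BN, Theorem 4.18]; see [K05, §2]). There is a strict morphism of bicrystals $\psi:B\times B_0\to\dot B$ with $\psi(b,b_x)=j_x(b)$. It satisfies $\psi(zb,zb')=\psi(b,b')$ for $z\in L$. As $\lambda$ varies, the images cover $\dot B$.

**(F4) Cells** ([BN, §6]; see also [N]). There is a partition $\dot B=\bigsqcup_k\dot B[\lambda_k]$ such that the span $\dot U_k$ of the parts with index at least $k$ is a two-sided ideal. It contains $1_\nu$ for $\nu\in W_0\lambda_k$. For $\lambda=\lambda_k$, let
$$C=(V\otimes_{\mathcal A}V)/(rv\otimes v'-v\otimes r^\dagger v':r\in R),\qquad g(v\otimes v')h=gv\otimes h^\sharp v'.$$
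There is a bimodule isomorphism $\dot U_k/\dot U_{k+1}\cong C$ sending $1_\lambda$ to $v_e\otimes v_e$. It sends the canonical basis to
$$\{\chi\, G(b)\otimes G(b'):\chi\in\mathrm{Irr},\ b\in Y,\ b'\in Y'\}. \tag{2}$$
Here $Y,Y'$ are any sets of representatives for $B_0/L$.

Under this isomorphism,
$$1_{\bar x\lambda}\longmapsto v_x\otimes v_x. \tag{3}$$
To see this, take $\nu\in W_0\lambda$ with $n=\langle h_i,\nu\rangle\geq0$. The commutation formula for divided powers gives $F_i^{(n)}1_\nu E_i^{(n)}\equiv1_{s_i\nu}$ modulo $\dot U_{k+1}$, because the other terms factor through weights of larger norm. Now use induction on $\ell(\bar x)$.

**(F5) Macdonald polynomials** ([M, §§5.1–5.2]). Let $[X^\nu]$ denote the coefficient of $X^\nu$, a series in $q$ or $q^{-1}$. Let $*$ invert $X^\nu$, $q$ and $t$. Put
$$\Delta_t=\prod_{\beta>0\text{ real}}\frac{1-X^\beta}{1-tX^\beta},\qquad (g,h)_t=[X^0](gh^*\Delta_t).$$
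The $T_i$ satisfy the Hecke relations and preserve this pairing. The $E_\mu$ have coefficients in $\mathbb Q(q,t)$ and are pairwise orthogonal. They are unitriangular for the Cherednik order. This order compares different $W_0$-orbits by dominance, and compares weights within an orbit by Bruhat order, with the dominant weight lowest.

## 3. Demazure crystals

**Lemma 3.1.** *Let $\Sigma\subset B$ and $\Sigma'\subset B_0$ be $i$-strings. The set of $(b,b')\in\Sigma\times\Sigma'$ with $\psi(b,b')\in\mathbb B$ is empty, or is everything, or is the hook*
$$\{(b,b'): b\text{ is lowest or }b'\text{ is highest}\}.$$

*Proof.* For $g=b_1\otimes t_\nu\otimes u_{-\infty}\in\mathbb B$, put
$$l(g)=\varepsilon_i(b_1)+\langle h_i,\nu+\operatorname{wt}b_1\rangle,\qquad l^*(g)=l(g^*)=\varepsilon_i^*(b_1)-\langle h_i,\nu\rangle .$$
By the tensor product rule, $\tilde f_ig\in\mathbb B\cup\{0\}$, and $\tilde f_ig\neq0$ exactly when $l(g)>0$. The same rule shows that if $l(g)\ge0$, the whole $i$-string of $g$ lies in $\mathbb B$. Applying the star involution gives the same statements for $\tilde e_i^\sharp$ and $l^*$.

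The embedding $B(\infty)\to B(\infty)\otimes B_i$ of [K93] gives $\varepsilon_i(b_1)\ge-\varepsilon_i^*(b_1)-\langle h_i,\operatorname{wt}b_1\rangle$. Thus $l+l^*\geq0$.

If our set is nonempty, it contains the corner (lowest, highest). At the corner $l,l^*\le0$, so both vanish, and the set contains the hook. Suppose it also contains a point $(b,b')$ outside the hook. Then $l>0$ there, so the set contains $\Sigma\times\{b'\}$. At each of these points $l^*>0$, so the set is everything. ∎

Apply the lemma with $\Sigma'$ the string of $b_x$. An $i$-string then meets $B_x^-$ in nothing, in everything, or in its lowest element. By the Chevalley involution, the same holds for $B_x^+$ with "highest" in place of "lowest". This is Kashiwara's *string property* [K05, Lemma 2.6]. We also obtain, when $\langle h_i,x\lambda\rangle\geq0$,
$$
b\in B_x^-\iff\tilde f_i^{\max}b\in B^-_{s_ix},\qquad b\in B^+_{s_ix}\iff\tilde e_i^{\max}b\in B_x^+. \tag{4}
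$$
In particular, $B_x^-$ and $B_{s_ix}^+$ are then unions of $i$-strings.

Put $y^{\uparrow i}=s_iy$ if $\langle h_i,y\rho\rangle>0$, and $y^{\uparrow i}=y$ otherwise. Then $\tilde f_i^{\max}b_y=b_{y^{\uparrow i}}$. A *move* replaces a pair $(x,y)\in W^2$ by $(s_ix,y^{\uparrow i})$, and is allowed when $\langle h_i,x\rho\rangle>0$.

**Lemma 3.2.** *Every pair $(x,y)$ can be moved to a pair $(\tau^\zeta,\tau^{\zeta+\theta})$. The vector $\theta=\theta(x,y)\in\mathbb Z^{I_0}$ depends only on $(x,y)$. For every $\lambda$ and every $\chi\in\mathrm{Irr}$,*
$$\chi b_y\in B_x^-\iff\chi z^{\theta(x,y)}\in R^+\iff\chi^\dagger b_x\in B_y^+. \tag{5}$$

*Proof.* The number $(x\rho,y\rho)$ takes finitely many values. A move preserves it if the move reflects $y$, and increases it otherwise. After finitely many moves we may therefore assume that all further moves reflect both entries.

Let $g$ be the translation with $g\beta=\beta-N(\beta,\gamma)\delta$ for all roots $\beta$, where $\gamma$ is regular dominant in the translation lattice and $N$ is large. Take a reduced word $gx^{-1}=s_{i_l}\cdots s_{i_1}$, with inversions $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$.

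The $\delta$-coefficients of $x^{-1}\beta$, for $\beta>0$, are bounded below. So for large $N$ every inversion satisfies $(\beta_k,x\rho)>0$. Also, for large $N$, every $\alpha_j$ with $j\in I_0$ occurs as some $\overline{x^{-1}\beta_k}$.

The moves $i_1,\dots,i_l$ are therefore allowed. They all reflect the second entry, so $(\beta_k,y\rho)>0$ for all $k$. Hence $\bar x^{-1}\bar y\rho$ is dominant, and $\bar x=\bar y$. These moves end at a pair of translations.

By (4), the two outer conditions in (5) are unchanged by moves. For a pair of translations, (5) follows from (F2). Taking $\lambda=\rho$ in (5) shows that $\theta$ is well defined. ∎

From (5) with $\lambda=\rho$ we get
$$
\theta(x,x)=0,\quad\theta(x\tau^\zeta,y\tau^\xi)=\theta(x,y)+\xi-\zeta,\quad\theta(a,c)\geq\theta(a,x)+\theta(x,c). \tag{6}
$$
For the inequality, note that $z^{-\theta(x,c)}v_c\in V_x^-$ and $z^{-\theta(a,x)}V_x^-\subset V_a^-$.

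Write $x\le y$ if $\theta(x,y)\geq0$. This is the semi-infinite order, but we use only the definition just given. Write $x\le_\lambda y$ if $\theta(x,y)_i\ge0$ whenever $m_i>0$. By (5), this preorder means $V_y^-(\lambda)\subset V_x^-(\lambda)$. We denote the respective intervals by $[a,c]$ and $[a,c]_\lambda$.

The next lemma replaces the initial and final directions of a Lakshmibai–Seshadri path.

**Lemma 3.3.** *For each $b\in B_0$ there are $\kappa(b),\iota(b)\in W$ such that, for all $x\in W$, $\chi\in\mathrm{Irr}$ and $b_1\in B$:*

1. *$\chi b\in B_x^-\iff\chi z^{\theta(x,\kappa(b))}\in R^+$;*
2. *$\chi^\dagger b\in B_x^+\iff\chi z^{\theta(\iota(b),x)}\in R^+$;*
3. *$\psi(b_1,b)\in\mathbb B\iff b_1\in B^-_{\iota(b)}$.*

*For $b_y$ one may take $\kappa=\iota=y$. For $z^\xi b$ one may take $\kappa(b)\tau^\xi$ and $\iota(b)\tau^\xi$.*

*Proof.* The last two assertions follow from (5), (6) and (F3).

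We first show that a nonempty $L$-stable subset $Z\subset B_0$ that is closed under all $\tilde f_i$ equals $B_0$. The set $Z$ meets each $i$-string in a lower segment. Hence the finite sum $\sum_{b\in Z/L}\langle h_i,\operatorname{wt}b\rangle$ is at most $0$, with equality only if $Z$ is a union of $i$-strings. Since the level is zero, a positive linear combination of these sums over $i\in I$ vanishes. So $Z$ is a union of $i$-strings for every $i$, and $Z=B_0$. The same argument applies with $\tilde e_i$ in place of $\tilde f_i$.

It therefore suffices to pass $\kappa$ from $b$ to $\tilde f_ib\ne0$, and $\iota$ from $b$ to $\tilde e_ib\neq0$.

Let $y=\kappa(b)$. By (5), condition 1 says that $\chi b$ and $\chi b_y$ lie in the same sets $B_x^-$. If $\tilde f_ib$ is not lowest, then $y$ also works for it, by the string property. Suppose it is lowest. Choose $x'\in\{x,s_ix\}$ with $\langle h_i,x'\rho\rangle>0$. By (4),
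$$\chi\tilde f_ib\in B_x^-\iff\chi b\in B^-_{x'}\iff\chi b_y\in B_{x'}^-\iff\chi\tilde f_i^{\max}b_y\in B_x^-.$$
So $y^{\uparrow i}$ works.

Now let $y=\iota(b)$. The mirror argument proves condition 2 for $\tilde e_ib$. It uses $b_y$ if $\tilde e_ib$ is not highest, and $\tilde e_i^{\max}b_y$ if it is highest. The same choice satisfies condition 3, by two consequences of Lemma 3.1. First, the condition $\psi(b_1,b')\in\mathbb B$ is constant over the non-highest elements $b'$ of a string. Second, for every $b'\in B_0$,
$$\psi(b_1,\tilde e_i^{\max}b')\in\mathbb B\iff\psi(\tilde f_i^{\max}b_1,b')\in\mathbb B.\qquad∎$$

## 4. Maxima on intervals

Fix $\mu=w\lambda$ as in §1.3, so that $I_\mu=\{i:f(w\alpha_i)>0\}$. Call $y\in W$ *low* if $f(\bar y\lambda)\le f(\mu)$. Call a subset of $W$ low if all its elements are low.

**Proposition 4.1.**

1. *If $a\le_\lambda w\le_\lambda c$, and $[a,w]_\lambda$ and $[w,c]_\lambda$ are low, then $[a,c]_\lambda$ is low.*
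2. *For $\xi\in\mathbb N^{I_0}$, the interval $[w,w\tau^\xi]_\lambda$ is low if and only if $\operatorname{supp}\xi\subset I_\mu$.*
3. *For $c\geq_\lambda w$, the interval $[w,c]_\lambda$ is not low if and only if $s_\beta w\le_\lambda c$ for some $\beta\in\Phi_\mu$.*

Right multiplication by a translation preserves both the order and lowness. So the proposition also applies to right translates of these intervals.

In this section we work modulo $\delta$ and extend $f$ by $f(\Lambda_0)=0$. Put $\hat\alpha_i=\tau_i\Lambda_0-\Lambda_0$, a positive multiple of $\alpha_i$. Give
$$\Omega=W\Lambda_0=\Lambda_0+\textstyle\bigoplus_i\mathbb Z\hat\alpha_i$$
the ordinary Bruhat order of $W/W_0$. We use these standard facts ([BB, Ch. 2], [S]).

* **(B1)** For a positive real root $\beta$, we have $p<s_\beta p$ if and only if $(\beta,p)>0$.
* **(B2)** If $p<s_ip$, then $p\le p'$ if and only if $s_ip\le\max(p',s_ip')$. The same holds for the opposite order.
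* **(B3)** Passing to the $W_0$-dominant conjugate preserves the order, as does passing to the antidominant conjugate. For dominant $p,p'$, we have $p\le p'$ if and only if $p'-p\in\sum\mathbb N\hat\alpha_i$. For antidominant $p,p'$, the condition is $p-p'\in\sum\mathbb N\hat\alpha_i$.

The following lemma is a form of the Coxeter matroid property of Bruhat intervals; compare [TW, CDM] for finite groups.

**Lemma 4.2.** *Let $F=\pm f$, and let $p$ lie in a Bruhat interval $Z\subset\Omega$. Suppose no reflection $s$ satisfies $sp\in Z$ and $F(sp)>F(p)$. Then $p$ maximizes $F$ on $Z$.*

*Proof.* The preimage $\tilde Z\subset W$ of $Z$ is an ordinary Bruhat interval. Fix a regular dominant affine weight $\Lambda$. Call $g\in\tilde Z$ a *peak* if no reflection $s$ satisfies $sg\in\tilde Z$ and $F(sg\Lambda)>F(g\Lambda)$.

Order the positive real roots by $F(\beta)/\operatorname{ht}\beta$, breaking ties lexicographically by the coordinates of $\beta/\operatorname{ht}\beta$. This is a reflection order. Label a Bruhat cover $g\lessdot s_\beta g$ by $\beta$. Along this cover, $F(g\Lambda)$ increases exactly when $F(\beta)<0$. By Dyer's theorem [D, §4], every Bruhat interval has a unique maximal chain with increasing labels.

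Let $g$ be a peak. On the increasing chain from $\min\tilde Z$ to $g$, the last label has $F<0$, so all labels do. On the increasing chain from $g$ to $\max\tilde Z$, the first label has $F>0$, so all labels do. The concatenation is therefore the increasing chain of $\tilde Z$, and $g$ is the vertex separating its negative labels from its positive ones. So the peak is unique.

Now let $p$ satisfy the hypothesis, and choose $g$ above $p$ with $F(g\Lambda)$ maximal. If $(\beta,p)\neq0$, then $(\beta,p)$ and $(\beta,g\Lambda)$ have the same sign. It follows that $g$ is a peak. Thus only one $p$ satisfies the hypothesis. A global maximizer satisfies it, so it equals $p$. ∎

We next express $\le$ as a limit of ordinary Bruhat orders. This device is classical and is also used in [NS, Appendix A]. We need the limits in two opposite directions.

**Lemma 4.3.** *Let $\gamma\in\bigoplus\mathbb Z\hat\alpha_i$ be regular dominant, let $\eta=\pm1$, and put $p_N=\Lambda_0+\eta N\gamma$. Give $\Omega$ the Bruhat order if $\eta=1$, and its opposite if $\eta=-1$.*

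*For fixed $x,y$ and large $N$, we have $x\le y$ if and only if $xp_N\le yp_N$. For fixed $a\le c$ and large $N$, the map $y\mapsto yp_N$ is an isomorphism of finite posets $[a,c]\to[ap_N,cp_N]$.*

*Proof.* For fixed $x$ and large $N$, the number $\eta\langle h_i,xp_N\rangle$ has the sign of $\langle h_i,x\rho\rangle$. By (B2), the truth of $xp_N\le yp_N$ is therefore unchanged along a fixed sequence of moves. For the final pair $(\tau^\zeta,\tau^{\zeta+\theta})$ it is equivalent to $\theta\geq0$, by (B3).

Write $a=\bar a\tau^\zeta$ and $c=\bar c\tau^{\zeta'}$. By (B3), every element of $[ap_N,cp_N]$ has the form $yp_N$ with $y$ in
$$W_0\{\tau^\xi:\zeta\le\xi\le\zeta'\}.$$
This finite set is independent of $N$. It contains $[a,c]$, by the first assertion and (B3). For large $N$ the map $y\mapsto yp_N$ is injective on it, and the first assertion holds for all pairs of its elements. ∎

In particular, $\le$ is a partial order, and
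$$x<s_\beta x\quad\text{if }\beta>0\text{ and }(\beta,x\rho)>0. \tag{7}$$
This also shows that the submodules in the definition of $K_\mu$ lie in $V_w^-$.

For large $N$, the function $y\mapsto\eta f(yp_N)$ orders $[a,c]$ in the same way as the lexicographically ordered pair
$$\phi_\eta(y)=\big(f(\bar y\gamma),\ \eta f(y\Lambda_0)\big).$$
Points of $\Omega$ related by a reflection are comparable. So Lemmas 4.2 and 4.3 give, for $a\le x\le c$:
$$\text{if $x$ maximizes $\phi_\eta$ on $[a,x]$ and on $[x,c]$, then it does so on $[a,c]$.} \tag{8}$$

**Lemma 4.4.** *Let $x\in W$.*

1. *For $i\in I_0$ there is a reflection $s$ with $x<sx<x\tau_i$ and $\overline{sx}=\bar xs_i$.*
2. *If $x\le y\le x\tau^\xi$, then $\bar y\in\bar x\langle s_i:i\in\operatorname{supp}\xi\rangle$.*

*Proof.* (1) Each $s_i\tau_i^n$ is a reflection, so $y_n=xs_i\tau_i^n$ is comparable with $x$ by (7). By (6), $x\le y_n$ fails for $n\ll0$, and $y_n\le x$ fails for $n\gg0$. Choose $n$ with $y_{n-1}<x<y_n$. Then $y_n=y_{n-1}\tau_i<x\tau_i$.

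(2) For $j\notin\operatorname{supp}\xi$ we have $V_x^-(\varpi_j)=V_y^-(\varpi_j)$. Hence $x\varpi_j=y\varpi_j$ for all such $j$. ∎

*Proof of Proposition 4.1.* Take for $\gamma$ a suitable positive multiple of $\lambda+\epsilon\rho$, with $\epsilon>0$ small and rational. Since $f(w\alpha_i)>0$ for $i\in I_\mu$, the element $w$ maximizes $y\mapsto f(y\gamma)$ on $w\langle s_i:i\in I_\mu\rangle$. This coset contains every $y\in W_0$ with $y\lambda=\mu$. Therefore
$$y\text{ is low}\iff f(\bar y\gamma)\le f(w\gamma),$$
and equality holds only when $\bar y=w$.

Let $\pi$ be the product of the $\tau_i$ with $m_i=0$. By (6),
$$[a,c]_\lambda=\bigcup_{n\geq0}[a\pi^{-n},c\pi^n], \tag{9}$$
and the union is increasing.

*Part 2.* If $\operatorname{supp}\xi\subset I_\mu$, apply (9) and Lemma 4.4(2). If $\xi_i>0$ for some $i\notin I_\mu$, then Lemma 4.4(1) gives an element of $[w,w\tau^\xi]$ that is not low.

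*Part 1.* By (9), it suffices to prove the assertion for $\le$. Put
$$x_-=w\tau^{-\theta(a,w)},\qquad x_+=w\tau^{\theta(w,c)},$$
so that $a\le x_-\le w\le x_+\le c$. The intervals $[x_-,w]$ and $[w,x_+]$ are low. By the proof of part 2, both $\theta(a,w)$ and $\theta(w,c)$ are supported in $I_\mu$, and so $[x_-,x_+]$ is low.

The elements of $[a,c]$ with finite part $w$ are the $w\tau^\xi$ with $-\theta(a,w)\le\xi\le\theta(w,c)$. Among them,
$$f(w\tau^\xi\Lambda_0)=\sum_i\xi_if(w\hat\alpha_i)$$
is smallest at $x_-$ and largest at $x_+$.

Consequently $x_-$ maximizes $\phi_{-1}$ on $[a,x_-]$ and on $[x_-,x_+]$. By (8), the interval $[a,x_+]$ is low. Now $x_+$ maximizes $\phi_{+1}$ on $[a,x_+]$ and on $[x_+,c]$. By (8) again, $[a,c]$ is low.

*Part 3.* For $\beta\in\Phi_\mu$ we have $w<s_\beta w$, and $s_\beta w$ is not low. This proves one direction.

For the other, multiply $c$ and a non-low element of $[w,c]_\lambda$ by suitable powers of $\pi$. We may then assume that $w\le c$ and that $[w,c]$ is not low. We claim that $[w,c]$ contains a non-low element $s_\beta w$.

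Take $\eta=-1$. By Lemmas 4.2 and 4.3, for each large $N$ there are $y\in[w,c]$ and a real root $\beta$ with
$$yp_N=s_\beta wp_N,\qquad\phi_{-1}(y)>\phi_{-1}(w).$$
Some pair $(y,\bar\beta)$ occurs for two values of $N$.

If $\bar y=w$, then $y=w\tau^\xi$ with $\xi\geq0$, and the inequality forces $\xi_i>0$ for some $i\notin I_\mu$. The claim follows from Lemma 4.4(1).

If $\bar y\ne w$, then $y$ is not low. Comparing the two values of $N$ shows that $\bar y\gamma-w\gamma$ is proportional to $\bar\beta$. The vectors $\bar y\gamma$ and $w\gamma$ are distinct and have equal norms, so $\bar y=\overline{s_\beta w}$. Translations act freely on $\Omega$, so $y=s_\beta w$. This proves the claim.

Take $\beta$ positive. Since $w<s_\beta w$, (7) gives $(\beta,w\rho)>0$, and hence $(\beta,\mu)\geq0$. Since $s_\beta w$ is not low, we have $(\beta,\mu)>0$ and $f(\bar\beta)<0$. Thus $\beta\in\Phi_\mu$. ∎

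## 5. The filtration

Put $A_k=A\cap\dot U_k$, and fix $\lambda=\lambda_k$. By (F1) and (F4), the submodule $A_k/A_{k+1}\subset C$ is spanned by a subset of the basis (2).

Let $C_x\subset C$ be the image of $A1_{\bar x\lambda}A$. By (3), it is the image of $V_x^-\otimes V_x^+$. Lemma 3.3 therefore gives
$$
C_x=\bigoplus_{b\in Y,\ b'\in Y'}z^{-\theta(\iota(b'),x)-\theta(x,\kappa(b))}R^+\cdot G(b)\otimes G(b'). \tag{10}
$$

**Proposition 5.1.** *We have $A_k/A_{k+1}=\sum_xC_x$. The ideal $A_k$ of $A$ is generated by the $1_\nu$ with $\nu\in\bigcup_{j\geq k}W_0\lambda_j$.*

*Proof.* Clearly $\sum_xC_x\subset A_k/A_{k+1}$. By (10) and (6), the sum is spanned by the basis elements $\chi G(b)\otimes G(b')$ with
$$\chi z^{\theta(\iota(b'),\kappa(b))}\in R^+;$$
the inequality in (6) is an equality at $x=\iota(b')$. By parts 1 and 3 of Lemma 3.3, this condition is equivalent to $\psi(\chi b,b')\in\mathbb B$. The elements $\psi(\chi b,b')$ and $\chi G(b)\otimes G(b')$ have the same left idempotent, right idempotent and degree.

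Fix these three data. The corresponding component of $A$ is a weight space of $U^-$, so it has finite rank. By (F3), this rank is at most the sum over $k$ of the ranks of the corresponding components of $\sum_xC_x$. It also equals the sum over $k$ of the ranks of the components of $A_k/A_{k+1}$. For each $k$ we have an inclusion between spans of subsets of one basis. All these inclusions must therefore be equalities.

So $A_k$ is generated modulo $A_{k+1}$ by the $1_\nu$ with $\nu\in W_0\lambda_k$. Each fixed component of $A_j$ vanishes for large $j$. Iterating proves the second assertion. ∎

*Proof of Theorem A(1),(2), and of Theorem B except for its character formula.* Let $\mu=w\lambda$. By Proposition 5.1, we have $A_{k+1}\subset J_{>\mu}\subset J_\mu\subset A_k$, and
$$J_{>\mu}/A_{k+1}=\sum_{x\text{ not low}}C_x,\qquad J_\mu/A_{k+1}=C_w+\sum_{x\text{ not low}}C_x.$$
By (10), both ideals are spanned by canonical basis elements.

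Using the last sentence of Lemma 3.3, choose the representatives so that $\theta(w,\kappa(b))=0$ for $b\in Y$, and $\theta(\iota(b'),w)=0$ for $b'\in Y'$. We may take $b_w\in Y\cap Y'$, with $\kappa=\iota=w$. Then
$$C_w=\bigoplus_{b\in Y,\ b'\in Y'}R^+\cdot G(b)\otimes G(b').$$

Write $\chi\in\mathrm{Irr}\cap R^+$ as $z^\xi\chi^\circ$. Here $\xi\geq0$ is supported on $\{i:m_i>0\}$, and $\chi^\circ\in R^+$ is divisible by no $z_i$ with $m_i>0$. By (10), the element $\chi G(b)\otimes G(b')$ lies in $C_x$ exactly when
$$\big(\xi+\theta(\iota(b'),x)+\theta(x,\kappa(b))\big)_i\geq0\quad\text{for all $i$ with }m_i>0.$$
Equivalently, some right translate of $x$ lies in $[\iota(b'),\kappa(b)\tau^\xi]_\lambda$. So this basis element survives in $J_\mu/J_{>\mu}$ exactly when that interval is low.

Now
$$\iota(b')\le w\le w\tau^\xi\le\kappa(b)\tau^\xi.$$
Apply Proposition 4.1(1) twice, and then Proposition 4.1(2). The element survives exactly when three independent conditions hold:
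$$[\iota(b'),w]_\lambda\text{ is low},\qquad\operatorname{supp}\xi\subset I_\mu,\qquad[w,\kappa(b)]_\lambda\text{ is low}.$$

Let $Y'_\mu\subset Y'$ and $Y_\mu\subset Y$ be the finite sets defined by the first and third conditions. The $\chi$ that violate the second condition span the ideal $(z_i:i\notin I_\mu)$ of $R^+$. The ring $R^+$ is polynomial in the elementary symmetric functions $\sigma_{i,r}$, $1\le r\le m_i$, and $z_i=\sigma_{i,m_i}$. So the quotient by this ideal is $R_\mu$. We have proved
$$
J_\mu/J_{>\mu}=\bigoplus_{b\in Y_\mu,\ b'\in Y'_\mu}R_\mu\cdot G(b)\otimes G(b'). \tag{11}
$$

By (F2), $b_w$ is the only element of $Y$, or of $Y'$, whose weight projects to $\mu$. It lies in $Y_\mu\cap Y_\mu'$ by Proposition 4.1(2). Multiplying (11) by $1_\mu$ on the right, on the left, and on both sides gives
$$
A1_\mu/J_{>\mu}1_\mu=\bigoplus_{b\in Y_\mu}R_\mu\, G(b)\otimes v_w,\qquad
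D_\mu=\bigoplus_{b'\in Y'_\mu}R_\mu\, v_w\otimes G(b'),
$$
$$1_\mu(A/J_{>\mu})1_\mu=R_\mu\, v_w\otimes v_w .$$

If $h\in1_\mu A1_\mu$ and $hv_w=rv_w$, then $h$ acts by $r$ on the right of the first module and on the left of the second. In particular, the last identification is an isomorphism of rings. The product $g1_\mu\cdot1_\mu g'$ has image $gv_w\otimes g'^\sharp v_w$. So (11) says that multiplication identifies the tensor product of the two modules over $R_\mu$ with $J_\mu/J_{>\mu}$.

It remains to identify the first module with $K_\mu$. It is the quotient of $V_w^-=\bigoplus_{b\in Y}R^+G(b)$ by the span of those $z^\xi\chi^\circ G(b)$ for which $[w,\kappa(b)\tau^\xi]_\lambda$ is not low. By Proposition 4.1(3) and Lemma 3.3(1), these are exactly the global basis vectors lying in some $V^-_{s_\beta w}$ with $\beta\in\Phi_\mu$. So the quotient is $K_\mu$.

Finally, $K_\mu=(A/J_{>\mu})1_\mu$, so its endomorphisms are the right multiplications by $1_\mu(A/J_{>\mu})1_\mu=R_\mu$. ∎

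## 6. Homological consequences

All the ideals above are spanned by subsets of an $\mathcal A$-basis. The results of §5 therefore survive any base change. In this section we work over $\Bbbk$.

By §5, the module $J_\nu1_\mu/J_{>\nu}1_\mu$ is a finite direct sum of shifts of $K_\nu$. The graded multiplicity is the graded rank of $\bar D_\nu1_\mu$. Each weight space of $J_\nu1_\mu$ vanishes for large $\nu$. This gives the filtration in Theorem C.

Call a graded left module *bounded* if its weight spaces are $\Bbbk$-free and its weights lie in finitely many sets $\omega-Q_+$. For right modules, use $\omega+Q_+$.

**Lemma 6.1.** *Let $N$ be a bounded right module with $N1_\nu=0$ for all $\nu\succ\mu$. Then $N\otimes_AK_\mu=N1_\mu$, and $\operatorname{Tor}^A_n(N,K_\mu)=0$ for $n>0$. The symmetric statement holds for $D_\mu$ and bounded left modules.*

*Proof.* The first assertion follows from Theorem A(1).

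Let $A_+$ be the span of the components of $A$ coming from nonzero weights of $U^-$. For a bounded left module $M$, the groups $\operatorname{Tor}^A(N,M)$ are computed by the bar complex
$$N\otimes A_+^{\otimes\bullet}\otimes M,$$
with tensor products over $\bigoplus_\nu\Bbbk1_\nu$. Its part of degree $d$ involves only weights $\omega$ of $M$ and $\omega'$ of $N$ with $\omega-\omega'-d\delta\in Q_+$. For submodules $M\subset A1_\mu$, this confines $\omega$ to a fixed finite set. Hence, in any fixed degree, $\operatorname{Tor}^A(N,J_\nu1_\mu)$ vanishes for large $\nu$.

We now use induction on $n\geq1$, for all $\mu$ at once. Since $A1_\mu$ is projective, there is an injection
$$\operatorname{Tor}_n(N,K_\mu)\hookrightarrow\operatorname{Tor}_{n-1}(N,J_{>\mu}1_\mu).$$
For $\nu\succ\mu$, the module $J_{>\mu}1_\mu/J_\nu1_\mu$ has a finite filtration by shifts of modules $K_{\mu'}$ with $\mu'\succ\mu$. For each of these, $\operatorname{Tor}_{n-1}(N,K_{\mu'})=0$. When $n=1$ this holds because $N1_{\mu'}=0$, and when $n>1$ it holds by induction. Taking $\nu$ large, separately in each degree, proves the vanishing.

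The symmetric statement has the same proof, using the freeness of $K_\nu$ over $R_\nu$. ∎

Apply the lemma if $\nu\preceq\mu$, and its symmetric form otherwise. We find that $\operatorname{Tor}_n(D_\nu,K_\mu)$ is $R_\mu$ when $n=0$ and $\nu=\mu$, and is zero otherwise.

Since $D_\nu$ is $R_\nu$-free, the Koszul complex of the $\sigma_{i,r}$ resolves $\bar D_\nu$ by sums of shifts of $D_\nu$. Hence $\operatorname{Tor}_n(\bar D_\nu,K_\mu)$ is $\Bbbk$ when $n=0$ and $\nu=\mu$, and is zero otherwise.

The bar complex computing these groups is a nonnegatively indexed complex of free $\Bbbk$-modules with free homology, so it splits. Its graded dual computes $\operatorname{Ext}_A(K_\mu,\nabla_\nu)$. This proves the Ext formula in Theorem C.

## 7. Characters

We identify the characters by orthogonality, following the method of [CI, FKMO].

Put $\Pi=\prod_{\beta>0}(1-X^{-\beta})^{\operatorname{mult}\beta}$, so that $U^-$ has character $\Pi^{-1}$. Apply Lemma 6.1 to the rank-one right module of weight $\nu\preceq\mu$. The Euler characteristic of the bar complex gives
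$$[X^\nu](\Pi\cdot\operatorname{gch}K_\mu)=\delta_{\nu\mu}\qquad(\nu\preceq\mu). \tag{12}$$
The symmetric statement gives
$$[X^\nu](\Pi^*\cdot\operatorname{gch}D_\mu)=\delta_{\nu\mu}\qquad(\nu\preceq\mu). \tag{13}$$
By §5, both $\operatorname{gch}\bar K_\mu$ and $\operatorname{gch}\bar D_\mu$ have the form $X^\mu+\sum_{\nu\prec\mu}c_\nu(q)X^\nu$.

**Lemma 7.1.** *The polynomial $E^u_\mu$ is well defined and lies in $X^\mu+\sum_{\nu\prec\mu}\mathbb Q(q,t)X^\nu$. For $\nu\prec\mu$,*
$$[X^\nu](E^u_\mu\Delta_t)=0,\qquad[X^\nu](E^u_\mu\Delta_t^*)=0. \tag{14}$$

*Proof.* Define $\nu\prec_e\mu$ to mean $u\nu\prec u\mu$. Since $f(u\alpha_i)<0$, this total order refines the Cherednik order.

Fix a dominant $\lambda$, and work modulo the span of the monomials of smaller norm, which is stable under the $T_i$. For $\nu\in W_0\lambda$, we have $T_iX^\nu\equiv X^{s_i\nu}$ if $\langle h_i,\nu\rangle>0$, and $T_iX^\nu=tX^\nu$ if $\langle h_i,\nu\rangle=0$. Hence, for $y\in W_0$, the element $T_yX^\lambda$ is congruent to a power of $t$ times $X^{y\lambda}$.

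By the Hecke relations, $T_uT_y$ is a combination of the $T_{uy'}$ with $y'$ at most $y$ in the Bruhat order of $W_0$. So $T_u$ maps $\operatorname{span}\{X^\nu:\nu\preceq_e\mu\}$ into $\operatorname{span}\{X^\nu:\nu\preceq u\mu\}$. It is injective and the dimensions agree, so it is onto. This proves triangularity, with nonzero leading coefficient.

By (F5), the $E^u_\mu$ are pairwise orthogonal. Therefore $(E^u_\mu,X^\nu)_t=0=(X^\nu,E^u_\mu)_t$ for $\nu\prec\mu$. The first equality is the first part of (14). Applying $*$ to the second gives the second part. ∎

*Proof of the character formulas.* The second part of (14) is a square linear system for the lower coefficients of $E_\mu^u$. Its matrix is
$$H(t)=\big([X^\nu](X^{\nu'}\Delta_t^*)\big)_{\nu,\nu'\prec\mu}.$$
The matrix and the right-hand side have entries in $\mathbb Z[t^{-1}][[q^{-1}]]$.

At $t^{-1}=0$, the series $\Delta_t^*$ equals $\Pi$ up to a unit of $\mathbb Z[[q^{-1}]]$. By freeness, $\operatorname{gch}K_\nu$ equals $\operatorname{gch}\bar K_\nu$ up to such a unit. So (12) shows that $H(\infty)$, multiplied by the unitriangular matrix of the $\operatorname{gch}\bar K_\nu$, is triangular with nonzero diagonal. Hence $\det H(\infty)\neq0$.

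By Cramer's rule, the coefficients of $E^u_\mu$ are regular at $t=\infty$, and their values form the unique solution of the specialized system. By (12), $\operatorname{gch}\bar K_\mu$ solves that system. Thus
$$\operatorname{gch}\bar K_\mu=E^u_\mu(q,\infty).$$
Multiplying by the Hilbert series of $R_\mu$ gives Theorem A(3).

The same argument over $\mathbb Z[t][[q]]$, using (13) and the first part of (14), gives $\operatorname{gch}\bar D_\mu=E^u_\mu(q,0)$. This completes Theorem B. Together with the filtration in §6, it gives the multiplicity formula in Theorem C. ∎

## References

[AK] S. Adachi, H. Koike, *Semi-infinite Lakshmibai–Seshadri paths and level-zero extremal weight modules over twisted quantum affine algebras*, arXiv:2601.13016.

[BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BN] J. Beck, H. Nakajima, *Crystal bases and two-sided cells of quantum affine algebras*, Duke Math. J. 123 (2004).

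[CDM] F. Caselli, M. D'Adderio, M. Marietti, *Weak generalized lifting property, Bruhat intervals and Coxeter matroids*, arXiv:1904.10208.

[Ch] M. Chihara, *Demazure slices of type $A_{2l}^{(2)}$*, arXiv:1908.06499.

[CI] V. Chari, B. Ion, *BGG reciprocity for current algebras*, Compositio Math. 151 (2015).

[CK] I. Cherednik, S. Kato, *Nonsymmetric Rogers–Ramanujan sums and thick Demazure modules*, arXiv:1802.03819.

[D] M. Dyer, *Hecke algebras and shellings of Bruhat intervals*, Compositio Math. 89 (1993).

[FKM] E. Feigin, S. Kato, I. Makedonskyi, *Representation theoretic realization of non-symmetric Macdonald polynomials at infinity*, arXiv:1703.04108.

[FKMO] E. Feigin, A. Khoroshkin, I. Makedonskyi, D. Orr, *Peter–Weyl theorem for Iwahori groups and highest weight categories*, arXiv:2307.02124.

[FMO] E. Feigin, I. Makedonskyi, D. Orr, *Generalized Weyl modules and nonsymmetric $q$-Whittaker functions*, Adv. Math. 330 (2018).

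[K93] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).

[K94] M. Kashiwara, *Crystal bases of modified quantized enveloping algebra*, Duke Math. J. 73 (1994).

[K05] M. Kashiwara, *Level zero fundamental representations over quantized affine algebras and Demazure modules*, Publ. RIMS 41 (2005).

[M] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.

[N] H. Nakajima, *Affine cellularity of quantum affine algebras*, arXiv:1406.1298.

[NNS] S. Naito, F. Nomoto, D. Sagaki, *Specialization of nonsymmetric Macdonald polynomials at $t=\infty$ and Demazure submodules of level-zero extremal weight modules*, arXiv:1511.07005.

[NS] S. Naito, D. Sagaki, *Level-zero van der Kallen modules and specialization of nonsymmetric Macdonald polynomials at $t=\infty$*, arXiv:1802.06339.

[NS16] S. Naito, D. Sagaki, *Demazure submodules of level-zero extremal weight modules and specializations of Macdonald polynomials*, arXiv:1404.2436.

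[OS] D. Orr, M. Shimozono, *Specializations of nonsymmetric Macdonald–Koornwinder polynomials*, arXiv:1310.0279.

[S] J. Stembridge, *Tight quotients and double quotients in the Bruhat order*, Electron. J. Combin. 11(2) (2005).

[TW] E. Tsukerman, L. Williams, *Bruhat interval polytopes*, arXiv:1406.5202.

[vdK] W. van der Kallen, *Longest weight vectors and excellent filtrations*, Math. Z. 201 (1989).
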